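\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{nota}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prp}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{spthm}{Theorem}
\renewcommand{\thespthm}{\Alph{spthm}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sE}{\mathsf E}
\newcommand{\sI}{\mathsf I}
\newcommand{\su}{\mathsf u}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\Quot}{\mathsf{Quot}}
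\newcommand{\ov}{\overline}
\newcommand{\vt}{\vartheta}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\SU}{\mathrm{SU}}

\title[Donaldson-Thomas invariants of hard Lefschetz orbifolds]{K-theoretic and elliptic Donaldson-Thomas invariants of hard Lefschetz orbifolds $[\C^4/G]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the K-theoretic zero-dimensional Donaldson-Thomas invariants of $[\C^4/G]$ for every finite abelian $G<\SU(4)$ satisfying the hard Lefschetz condition, in every rank and in every class in the radical of the Euler form. For symplectic $G$ we also compute an elliptic lift of the connected invariants. This extends Liu's formula for $\Z_r<\SU(2)$ to orbifolds with no trivial factor $\C$, among them $[\C^2/\Z_r]\times[\C^2/\Z_{r'}]$ and isolated singularities without a crepant resolution.
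\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Sheaves on Calabi-Yau $4$-folds are counted by $\DT_4$ theory, which was initiated by Cao-Leung \cite{CL} and constructed in general by Borisov-Joyce \cite{BJ} and Oh-Thomas \cite{OT}. For points on $\C^4$, Nekrasov and Nekrasov-Piazzalunga \cite{Nek,NP} predicted a product formula for the K-theoretic invariants, and Kool-Rennemo \cite{KR} proved it. A version for local Calabi-Yau $4$-folds was recently obtained in \cite{Liu26}.

The orbifolds $[\C^4/G]$ were studied by Bonelli-Fasola-Tanzini-Zenkevich \cite{BFTZ}, Szabo-Tirelli \cite{ST} and Cao-Kool-Monavari \cite{CKM23}. The last paper conjectures product formulas for the abelian groups whose elements have age at most one, namely $\Z_r<\SU(2)$ and $\Z_2^2<\mathrm{SO}(3)$. Liu \cite{Liu25} proved the cohomological formula for $\Z_r$. These groups fix a coordinate, and the last step of Liu's proof is a reduction to the Calabi-Yau $3$-fold $[\C^3/\Z_r]$. Here we allow elements of age two, so that $G$ need not fix any coordinate, and we work in K-theory and elliptic cohomology.

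\subsection{K-theoretic $\DT_4$-invariants of $[\C^4/G]$}\label{sec-introK}
Let $G$ be a finite subgroup of $\T=\{t_1t_2t_3t_4=1\}\subset(\C^*)^4$. Fix characters $\eta_1,\dots,\eta_N$ of $G$, called the \emph{framing}. For a representation $R$ of $G$, the scheme $\Quot^R([\C^4/G])$ parametrizes the $G$-equivariant quotients of $\bigoplus_i\mathscr O_{\C^4}\otimes\eta_i$ whose space of sections is isomorphic to $R$. Let $w_i$ scale the $i$-th summand. The torus fixed points are the tuples $\pi=(\pi_1,\dots,\pi_N)$ of solid partitions for which
\[
Z_\pi:=\sum_{i=1}^Nw_i\sum_{(a,b,c,d)\in\pi_i}t_1^at_2^bt_3^ct_4^d
\]
restricts to $R$. Here $G$ acts on $w_i$ through $\eta_i$. It acts trivially on the further parameters $y_1,\dots,y_N$. We write $P_I=\prod_{a\in I}(1-t_a)$, $P=P_{1234}$ and $[x]=x^{1/2}-x^{-1/2}$.

\begin{defi}\label{def-K}
Put $W=\sum w_i$, $Y=\sum y_iw_i$ and
\[
\su_\pi:=\big((\ov Y-\ov W)Z_\pi+\ov{P_{123}}\,Z_\pi\ov{Z_\pi}\big)^G,\qquad
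\mu_\pi:=\sum_i|\{(a,a,a,d)\in\pi_i:d>a\}|.
\]
The \emph{K-theoretic $\DT_4$-invariant} of class $R$ is $\sZ_R:=\sum_{Z_\pi|_G=R}(-1)^{\mu_\pi}[\su_\pi]$.
\end{defi}

This is the vertex formula for the Euler characteristic of the twisted virtual structure sheaf with tautological insertion; see \cite{CKM23,KR} and Proposition \ref{prp-model}.

\begin{defi}
The group $G$ is \emph{hard Lefschetz} if $\age(g)=\age(g^{-1})$ for all $g\in G$. A class $R$ is \emph{null} if it lies in the radical of the Euler form $\chi(R,R')=\rk(P\ov RR')^G$.
\end{defi}

The first condition is the one in the crepant resolution conjecture of Bryan-Graber \cite{BG}. By Lemma \ref{lem-HL}, after permuting coordinates the hard Lefschetz groups are:
\begin{itemize}
\item[(S)] the \emph{symplectic} groups, that is, all finite subgroups of $\{t_1t_2=t_3t_4=1\}$;
\item[(O)] the group $\Z_2^3=\T\cap\{\pm1\}^4$ and its subgroup $\Z_2^2=\Z_2^3\cap\{t_4=1\}$.
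\end{itemize}
We always order the coordinates in this way. For these groups, $R$ is null exactly when the virtual dimension of $\Quot^R$ equals the rank of the insertion. For the groups of \cite{CKM23,Liu25} every class is null.

Our formula has one factor for each coordinate axis. Put $G_a=G\cap\{t_a=1\}$ and $r_a=|G/G_a|$. Let $\alpha\ne0$ be a representation of $G_a$ and let $\delta$ denote the regular representation. Define $n(\alpha)\in\Z$ as follows.
\begin{itemize}
\item If $\alpha$ is a multiple of $\delta$, then $n(\alpha)=|G_a|$.
\item Suppose $G_a$ is cyclic, so that it acts on $\C^4$ by $1+1+\rho+\rho^{-1}$. If $\alpha\equiv\pm(\rho^i+\dots+\rho^j)$ modulo $\delta$ with $0<i\le j<|G_a|$, we call $\alpha$ a \emph{real root} and put $n(\alpha)=1$.
\item Suppose $G_a$ is the Klein group. If $\alpha\equiv\sum_{\rho\in J}\rho$ modulo $\delta$ for a non-empty proper set $J$ of characters, then $n(\alpha)=(-1)^{|J|}$.
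\item In all other cases $n(\alpha)=0$.
\end{itemize}
Put $\omega_+(x)=\frac12\frac{x+1}{x-1}$ and $\omega_-(x)=1/[x]$, and define
\begin{equation}\label{eqn-Omega}
\Omega_R(t):=\sum_{a=1}^4\ \sum_{\Ind_{G_a}^G\alpha=R}n(\alpha)\,\omega_{\operatorname{sgn}n(\alpha)}(t_a^{r_a}).
\end{equation}
Finally, put $\varsigma(R)=(-1)^{\dim R/2}$ if $G=\Z_2^3$ and $\varsigma(R)=1$ otherwise. This sign is a change of orientation.

\begin{spthm}[Theorem \ref{thm-K}]\label{thm-A}
Let $G\subset\T$ be hard Lefschetz. For every framing,
\[
\sum_{R\ \mathrm{null}}\varsigma(R)\,\sZ_R\,q^R=\Exp\Big(\sum_{R\neq0}\Omega_R(t)\,[y^R]\,q^R\Big),\qquad y^R:=\prod_{i=1}^Ny_i^{R_{\eta_i}}.
\]
\end{spthm}

For example, let $G=\Z_r$ act with weights $(1,-1,b,-b)$, where $\gcd(b,r)=1$. The null classes are the multiples of $\delta$. With $Q=q^\delta$ and $y=y_1\cdots y_N$, the series is
\[
\Exp\left(\frac{[t_1^rt_2^r][t_1^rt_3^r][t_2^rt_3^r]}{[t_1^r][t_2^r][t_3^r][t_4^r]}\cdot\frac{[y]}{[y^{1/2}Q][y^{1/2}Q^{-1}]}\right).
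\]
For $\Z_r<\SU(2)$ and $\Z_2^2$ one gets the formulas conjectured in \cite{CKM23}. Liu's theorem is the case $r'=1$ of the cohomological formula for $[\C^2/\Z_r]\times[\C^2/\Z_{r'}]$ in Corollary \ref{coro-coh}.

The proof has three steps. In \S\ref{sec-framing} we compare two limits of the framing parameters, which reduces all ranks to one rational function $F_R(t)$ for each class. In \S\ref{sec-poles} we find the poles of $F_R$: the specialization $y=t_a^M$ cuts out the thickened hyperplane $x_a^M=0$, and we deform it to $x_a^M=1$, where only plane partitions remain. In \S\ref{sec-final} the remaining Laurent polynomial is shown to vanish by a positivity estimate, Lemma \ref{lem-growth}. The only enumerative input is Young's count of coloured plane partitions \cite{Young}.

\subsection{Elliptic $\DT_4$-invariants of symplectic orbifolds}
Put
\[
\vt(x)=[x]\prod_{n\ge1}\frac{(1-p^nx)(1-p^nx^{-1})}{(1-p^n)^2},\qquad
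\psi(x)=x\partial_x\log\vt(x),\qquad
\Phi(x,x')=\frac{\vt(xx')}{\vt(x)\vt(x')}.
\]

\begin{defi}
Let $G$ be of type (S), and take $N=1$ with trivial framing and $w_1=1$. Put $D_\pi=(1-t_1)(1-t_3)Z_\pi$ and let $\xi$ be a further parameter. The \emph{connected elliptic $\DT_4$-invariant} of a null class $R\ne0$ is
\[
\sE_R:=y\partial_y\big|_{y=1}\sum_{Z_\pi|_G=R}(-1)^{\mu_\pi}\vt(\su_\pi)\,\Xi_\pi,\qquad
\Xi_\pi:=\prod_{\rho}\frac{\vt(\xi\det(D_\pi)_\rho)}{\vt(\xi)},
\]
where $\rho$ runs over the characters of $G$.
\end{defi}

The factor $\Xi_\pi$ gives all summands the same automorphy factor. At $p=0$ and $\xi\to0$, the invariant $\sE_R$ becomes $R_0F_R$. For $\Z_r<\SU(2)$ the factor $\Xi_\pi$ depends only on $R$ and can be removed; see Corollary \ref{coro-ell}.

\begin{spthm}[Theorem \ref{thm-ell}]\label{thm-B}
Let $G$ be of type \textup{(S)} and let $R\neq0$ be null. Then
\[
\sE_R=R_0\sum_{j\mid R}\frac1j\,\Omega^{\mathrm{ell}}_{R/j}(t^j),
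\]
where $p$ and $\xi$ are left unchanged and $\Omega^{\mathrm{ell}}$ is given as follows.
\begin{enumerate}
\item For $n\ge1$, $\ \Omega^{\mathrm{ell}}_{n\delta}=\sum_{a=1}^4|G_a|\,\psi(t_a^{r_a})$.
\item If $a\in\{1,3\}$ and $R$ is induced from a real root of $G_a=G_{a+1}$, then with $\kappa=t_at_{a+1}$,
\[
\Omega^{\mathrm{ell}}_R=\Phi(t_a^{r_a},\kappa)+\left(\frac{\vt(\xi\kappa)\vt(\xi/\kappa)}{\vt(\xi)^2}\right)^{r_a}\Phi(t_{a+1}^{r_a},\kappa^{-1}).
\]
\item For all other classes $\Omega^{\mathrm{ell}}_R=0$.
\end{enumerate}
\end{spthm}

\subsection{Related works and some future directions}
The quiver model, its Clifford module and the sign rule that we use are due to Kool-Rennemo \cite{KR}; Liu \cite{Liu25} adapted the model and the sign rule to $\Z_r$. Rigidity arguments in K-theoretic Donaldson-Thomas theory are explained in Okounkov's lectures \cite{Oko}, and Thimm \cite{Thi} applied them to $[\C^2/\Z_r]\times\C$. Rigidity in the framing parameters comes from \cite{FMR,KR}; see also \cite{AKL}. The specialization $y=t_a^M$ thickens the dimensional reduction of \cite{CK,CKM22}. We do not use factorizable sequences, degeneration formulas, or the wall-crossing formula of \cite{BKLT}.

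For trivial $G$, Theorem \ref{thm-B} concerns the elliptic genus of two-dimensional maximally supersymmetric Yang-Mills theory. Kolo\u{g}lu \cite{Kol} predicted that genus and checked his prediction up to rank $7$ by means of periodicity and modularity. Theta factors that cancel anomalies of quiver elliptic genera appear in \cite{FGLS}. The use of modular transformations to remove poles is taken from K.~Liu's proof of Witten rigidity \cite{KLiu}.

Some questions remain open. We do not compute the invariants of non-null classes, we do not treat non-abelian groups, and Theorem \ref{thm-B} covers only the first derivative in $y$. Without the hard Lefschetz condition there need not be any formula of the shape of Theorem \ref{thm-A}; see Remark \ref{nota-sharp}.

\subsection*{Conventions and Notations}
\begin{enumerate}
\item We work over $\C$, and K-groups have complex coefficients. The coordinate function $x_a$ has weight $t_a$. Functions on a torus are regarded on the finite cover where all characters have square roots. For $\T$ this cover is $\widehat\T$.
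\item For a virtual character $A$, we write $\ov A$ for its dual, $A^G$ for its $G$-fixed part and $A_\rho$ for its $\rho$-isotypic part. For $R\in\Rep(G)$, the integer $R_\rho$ is the multiplicity of $\rho$, $R_0$ is that of the trivial character, and $q^R=\prod_\rho q_\rho^{R_\rho}$.
\item The symbols $[\,\cdot\,]$ and $\vt$ are extended multiplicatively to virtual characters. Thus $[A-\ov A]=(-1)^{\rk A-\rk A^{\mathrm{fix}}}$, where $A^{\mathrm{fix}}$ is the torus fixed part.
\item $\Exp f(t,y,q)=\exp\sum_{j\ge1}f(t^j,y^j,q^j)/j$.
\end{enumerate}

\section{Recollection of localization for $2$-periodic complexes}

Let a torus $\bS$ act on a smooth quasi-projective variety $\cN$. Let $\cK$ be an equivariant $2$-periodic complex of vector bundles, exact outside a closed invariant subset $\mathcal Q$. It has a class
\[
[\cK]=[H^{\mathrm{ev}}(\cK)]-[H^{\mathrm{odd}}(\cK)]\in K_0^{\bS}(\mathcal Q).
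\]
By the spectral sequence of a finite filtration, forming this class commutes with tensoring by bounded complexes of vector bundles. Hence it commutes with derived restriction to smooth subvarieties.

\begin{defi}
Let $d\in\bS$ and let $C\subset\mathcal Q^d$ be open, closed and proper. Put
\[
L_C(d,\cK):=\tr\left(d,\ \chi\Big(C,\frac{[\cK|_{\cN^d}]}{\Lambda_{-1}N^\vee_{\cN^d/\cN}}\Big)\right).
\]
This only uses equivariance under the closed subgroup generated by $d$. If $\mathcal Q^{\bS}$ is finite, the \emph{contribution} of $x\in\mathcal Q^{\bS}$ is the rational function $\chi_x(\cK):=[\cK|_{\cN^{\bS}}]_x/\Lambda_{-1}N^\vee_{\cN^{\bS}/\cN,x}$ on $\bS$.
\end{defi}

\begin{lem}\label{lem-Lef}
\begin{enumerate}
\item If $\mathcal Q^{\bS}$ is finite, then $\sum_{x\in C^{\bS}}\chi_x(\cK)$ is regular at $d$, with value $L_C(d,\cK)$.
\item Let $\cK_c$, $c\in\mathbb A^1$, be an algebraic family of $d$-equivariant complexes. Let $C$ be open and closed in the $d$-fixed part of its support, and proper over $\mathbb A^1$. Then $L_{C_c}(d,\cK_c)$ is independent of $c$.
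\end{enumerate}
\end{lem}
\begin{proof}
(1) The element $d$ has no eigenvalue $1$ on $N_{\cN^d/\cN}$. So the denominator is invertible on $K_0^{\bS}(C)$ localized at the maximal ideal of $d$, and the $\bS$-equivariant Euler characteristic is regular at $d$. Thomason's localization theorem \cite{Tho} expands it as the stated sum.

(2) Push the class of the family forward to $K_0(\mathbb A^1)=\C$. Proper pushforward commutes with derived restriction to a point $c$, and all these restrictions agree.
\end{proof}

Both statements extend linearly to $\cK\otimes\Psi$ for an equivariant K-theory class $\Psi$ on $\cN$. If $C$ is finite, then $\Psi$ multiplies the term of each point of $C$ by the trace of $d$ on its fibre.

\section{Vertex estimates and orientations for $\Quot^R([\C^4/G])$}

\subsection{Hard Lefschetz groups and null classes}
The following argument is essentially that of Morrison-Stevens \cite{MS}.

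\begin{lem}\label{lem-HL}
A finite group $G\subset\T$ is hard Lefschetz if and only if it is of type \textup{(S)} or \textup{(O)} after a permutation of coordinates.
\end{lem}
\begin{proof}
For the listed groups $\C^4$ is self-dual, so they are hard Lefschetz. Conversely, let $G$ be hard Lefschetz and let $g\in G$ have order $e$. We show by induction on $e$ that $f(n)=\operatorname{Im}\tr g^n$ vanishes. By induction $f(n)=0$ when $\gcd(n,e)>1$. Hence $f=\sum c_\phi\phi$ is a combination of odd Dirichlet characters modulo $e$. The Fourier series of the sawtooth function gives, for all $k$,
\[
0=\age(g^{-k})-\age(g^k)=\frac2\pi\sum_{n\ge1}\frac{f(kn)}n=\frac2\pi\sum_\phi c_\phi L(1,\phi)\phi(k).
\]
Since $L(1,\phi)\ne0$, we get $f=0$. Thus $\C^4$ is self-dual.

If some $t_a|_G$ has order greater than two, its inverse is another $t_b|_G$, and $G$ is of type (S). Otherwise $G\subset\Z_2^3$. A proper subgroup of $\Z_2^3$ lies in the kernel of some $t_at_b$ or $t_a$, and the proper subgroups of $\Z_2^2$ are of type (S).
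\end{proof}

From now on $G$ is hard Lefschetz. The list shows that $P(g)\ge0$ for all $g\in G$, and that at least two eigenvalues of $g$ equal $1$ whenever $P(g)=0$. We have
\[
\chi(R,R')=\frac1{|G|}\sum_{g\in G}P(g)\ov{R(g)}R'(g).
\]
So $\chi$ is positive semi-definite. Moreover $R$ is null if and only if $\chi(R,R)=0$, if and only if $R(g)=0$ whenever $P(g)\ne0$. In particular, classes induced from any $G_a$ are null.

\begin{lem}\label{lem-null}
If $R$ is null, then $P_{123}R=\ov{P_{123}}R=0$ in $\Rep(G)$. If the characters $Z,Z'$ restrict to null classes, then $\det(PZ\ov{Z'})^G=1$.
\end{lem}
\begin{proof}
If $R(g)\ne0$, then two eigenvalues of $g$ equal $1$, so $P_{123}(g)=0$. For the second claim, write the character of $(PZ\ov{Z'})^G$ as $|G|^{-1}\sum_g(PZ\ov{Z'})(gt)$. Each summand vanishes to second order at $t=1$, because either two factors of $P$ or both $Z$ and $\ov{Z'}$ vanish at $g$. The first derivative at $t=1$ is the weight of the determinant.
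\end{proof}

\subsection{A growth estimate for the vertex}

\begin{lem}\label{lem-growth}
Let $N=1$ and let $\pi\ne\emptyset$ have null class. For a cocharacter $\sigma$ of $\T$ and generic $t,y$, consider $[\su_\pi](t\sigma(z),y)$ as $z\to0$ and as $z\to\infty$.
\begin{enumerate}
\item If $G$ is of type \textup{(S)} and $\sigma=(1,-1,1,-1)$, it tends to zero.
\item If $G$ is of type \textup{(O)} and $\sigma$ is a permutation of $(1,-1,0,0)$, it stays bounded.
\end{enumerate}
\end{lem}
\begin{proof}
First, $P(g\sigma(z))\ge0$ for $g\in G$ and $|z|=1$. In case (1) it equals $|1-g_1z|^2|1-g_3z|^2$. In case (2), say for $\sigma=(1,-1,0,0)$, it vanishes unless $g_3=g_4=-1$. Then $g_1=g_2$ and it equals $4|1-g_1z|^2$. Therefore
\[
\phi(z)=\sum_n\phi_nz^n:=(PZ_\pi\ov{Z_\pi})^G(\sigma(z))=\frac1{|G|}\sum_gP(g\sigma(z))\,|Z_\pi(g\sigma(z))|^2
\]
is non-negative on the unit circle. Also $\phi_n=\phi_{-n}$, and $\phi(1)=0$ because the class is null.

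A factor $[xz^n]$ grows with exponent $|n|/2$ at both ends. The two framing terms of $\su_\pi$ contribute opposite exponents. Since $P_{123}+\ov{P_{123}}=P$, the exponent of $[\su_\pi]$ is $\frac14\sum|n|\phi_n$. Fej\'er's formula $|n|=\frac1{2\pi}\int_0^{2\pi}\frac{1-\cos n\theta}{1-\cos\theta}d\theta$ gives
\[
\sum_n|n|\phi_n=-\frac1{2\pi}\int_0^{2\pi}\frac{\phi(e^{i\theta})}{1-\cos\theta}\,d\theta\le0.
\]
In case (1) the summand $g=1$ of $\phi$ is not identically zero, so the inequality is strict.
\end{proof}

\subsection{Non-commutative Quot schemes and sign rules}
Consider tuples of $G$-linear maps $B_a:R\otimes t_a\to R$ and $\iota:\bigoplus\eta_i\to R$ such that the image of $\iota$ generates $R$ under $B_1,\dots,B_4$. Their quotient $\cN$ by $\operatorname{Aut}_G(R)$ is smooth and quasi-projective. Let $\cZ$ be its tautological bundle, and let $\bS$ be the torus with coordinates $t,w,y$. Then
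\[
T_\cN=\Big(\ov W\cZ+\Big(\sum_{a=1}^4t_a^{-1}-1\Big)\cZ\ov\cZ\Big)^G.
\]
Define the bundles
\[
\cE=\bigoplus_{a<b\le3}(t_a^{-1}t_b^{-1}\cZ\ov\cZ)^G,\qquad \cY=(\ov Y\cZ)^G,\qquad\mathcal X=(t_4^{-1}\cZ\ov\cZ)^G.
\]
The triples $s'=([B_2,B_3],[B_3,B_1],[B_1,B_2])$ and $s''=([B_1,B_4],[B_2,B_4],[B_3,B_4])$ are sections of $\cE$ and $\cE^\vee$. Their trace pairing is zero by the Jacobi identity, and their common zero locus is $\Quot^R([\C^4/G])$. So
\[
\cK^0:=\big(\Lambda^\bullet\cE^\vee,\ s'\lrcorner+s''\wedge\big)
\]
is a $2$-periodic complex, exact off the Quot scheme. We need the following known facts, which are also recalled in \cite[\S3, \S4.3]{Liu25}.

\begin{thm}\label{thm-known}
Let $G$ be trivial and $N=1$.
\begin{enumerate}
\item \textup{(\cite{CK,NP})} The $\T$-fixed points of the Hilbert scheme are isolated and reduced, and $Z_\pi-\ov{P_{123}}Z_\pi\ov{Z_\pi}$ has no $\T$-fixed term.
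\item \textup{(\cite[\S4]{KR})} $\dim\coker(ds'|_\pi)^{\mathrm{fix}}\equiv\mu_\pi+\rk(t_4^{-1}Z_\pi\ov{Z_\pi})^{\mathrm{fix}}\pmod2$.
\item \textup{(\cite[Thm.~2.8]{Mon})} The weight $(-1)^{\mu_\pi}[\su_\pi]$ is unchanged if another axis plays the role of the fourth one in the definitions of $\mu_\pi$ and $\su_\pi$.
\end{enumerate}
\end{thm}

Statements (1) and (2) only involve torus fixed parts. These do not change with $G$, and they split as a product over $\pi_1,\dots,\pi_N$. Hence (1) and (2) carry over to all $G$ and $N$.

For $\Psi\in K^0_{\bS}(\cN)$, put $\sZ_R(\Psi)=\sum_\pi(-1)^{\mu_\pi}[\su_\pi]\,\Psi|_\pi$.

\begin{prp}\label{prp-model}
Let $R$ be null. Twisting $\cK^0$ by a suitable equivariant line bundle and a shift gives a complex $\cK$ such that
\[
\chi_\pi(\cK\otimes\Lambda_{-1}\cY^\vee)=(-1)^{\mu_\pi}[\su_\pi]
\]
for all $\pi$. Consequently $\sZ_R(\Psi)$ is regular at every point of $\bS$ where no $t_a$ is a root of unity.
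\end{prp}
\begin{proof}
Define the class $\su$ on $\cN$ by the formula for $\su_\pi$, with $\cZ$ in place of $Z_\pi$. Then
\[
\cY+\cE-T_\cN=\su+\ov{\mathcal X}-\mathcal X.
\]
By Lemma \ref{lem-null}, each $\det\cZ_\rho$ has exponent zero in $\det\su$, so $\det\su$ is a character. Thus $\mathcal L=(\det\su)^{1/2}\otimes\det\mathcal X^{-1}$ is a square root of $\det(\cY+\cE-T_\cN)$. Put $\cK=\cK^0\otimes\mathcal L$, shifted by $\rk\mathcal X$.

By Theorem \ref{thm-known}(1), on $\cN^{\bS}$ the section $(s',s'')$ has a reduced isolated zero at $\pi$, and $\rk\cE^{\mathrm{fix}}=\dim_\pi\cN^{\bS}$. The image of its differential is therefore maximal isotropic. Put $j=\dim\coker(ds'|_\pi)^{\mathrm{fix}}$. In a suitable frame of $\cE^{\mathrm{fix}}$, the functions $s''_1,\dots,s''_j,s'_{j+1},s'_{j+2},\dots$ are local coordinates. So the fixed part of $\cK^0$ has one-dimensional cohomology, of parity $j$. The contribution of $\pi$ is
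\[
(-1)^{j+\rk\mathcal X}\,[\su+\ov{\mathcal X}-\mathcal X]\big|_\pi=(-1)^{j+\rk\mathcal X^{\mathrm{fix}}}[\su_\pi],
\]
and Theorem \ref{thm-known}(2) gives the sign.

If no $t_a(d)$ is a root of unity, every $d$-fixed quotient is supported at the origin. Such quotients form a proper set, so Lemma \ref{lem-Lef}(1) applies.
\end{proof}

\section{K-theoretic $\DT_4$-invariants of $[\C^4/G]$}

\subsection{Two limits of the framing parameters}\label{sec-framing}

\begin{prp}\label{prp-framing}
There are rational functions $F_R$ on $\widehat\T$, indexed by the null classes $R\neq0$, such that for every framing
\[
\log\sum_{R\ \mathrm{null}}\sZ_R\,q^R=\sum_RF_R(t)\,[y^R]\,q^R.
\]
\end{prp}
\begin{proof}
Let $R$ be null. Separate the first summand of the framing from the others, and write $Z_\pi=Z'+Z''$ and $R=R'+R''$ accordingly. Use the same notation for $W$, $Y$, $y$ and $\eta$. Now replace $w_1$ by $zw_1$. The mixed terms of $\su_\pi$ become $zA_++z^{-1}A_-$, where
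\[
A_+=\big((\ov{Y''}-\ov{W''})Z'+\ov{P_{123}}Z'\ov{Z''}\big)^G,\qquad
A_-=\big((\ov{Y'}-\ov{W'})Z''+\ov{P_{123}}Z''\ov{Z'}\big)^G.
\]
They contribute $(-1)^{\rk A_-}[zA]$, with
\[
A=A_++\ov{A_-}=\big((\ov{Y''}-\ov{W''})Z'+(Y'-W')\ov{Z''}+PZ'\ov{Z''}\big)^G.
\]
Since $R$ is null, $\rk A=\chi(R'',R')=-\chi(R',R')\le0$. If $R'$ is not null, then $[zA]\to0$ as $z\to0$ and as $z\to\infty$. If $R'$ is null, so is $R''$. Lemma \ref{lem-null} then gives $\rk A_-=0$ and $\det A=(y')^{R''}(y'')^{-R'}$, so the two limits are $(\det A)^{\pm1/2}$.

By Proposition \ref{prp-model}, $\sZ_R$ is a Laurent polynomial in $z^{1/2}$. It is bounded at both ends, hence constant. So for either sign
\[
\sZ_R^\eta=\sum_{\substack{R'+R''=R\\R',R''\ \mathrm{null}}}\sZ^{\eta'}_{R'}\,\sZ^{\eta''}_{R''}\,(y')^{\pm R''/2}(y'')^{\mp R'/2}.
\]
For the coefficients $L_R^\eta$ of the logarithm this says
\begin{equation}\label{eqn-cocycle}
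L_R^\eta=L_R^{\eta'}(y'')^{\mp R/2}+L_R^{\eta''}(y')^{\pm R/2}.
\end{equation}
Take $N=2$ and subtract the two equations. We get
\[
L_R^{\eta_1}(y_1)\,[y_2^{R_{\eta_2}}]=L_R^{\eta_2}(y_2)\,[y_1^{R_{\eta_1}}].
\]
Choose $\eta_2$ with $R_{\eta_2}>0$ and put $F_R=L_R^{\eta_2}(y_2)/[y_2^{R_{\eta_2}}]$. The case $\eta_1=\eta_2$ shows that $F_R$ is independent of $y_2$. Letting $\eta_1$ vary proves the claim for $N=1$. Eqn.~\eqref{eqn-cocycle} gives it for all $N$ by induction.
\end{proof}

\subsection{Deformation of a thickened hyperplane and pole analysis}\label{sec-poles}
From now on $N=1$, the framing is trivial and $w_1=1$. By Proposition \ref{prp-model}, the poles of $\sZ_R(\Psi)$ and $F_R$ lie on divisors $\Delta\subset\widehat\T$ on which some $t_a^{1/2}$ is a fixed root of unity. Fix such $a$ and $\Delta$. Let $k$ be the order of $t_a^{r_a}|_\Delta$ and put
\[
M=kr_a,\qquad\epsilon=t_a^{M/2}|_\Delta\in\{\pm1\},\qquad H=\{t_a^M=1\}\subset\T,\qquad\T_a=\{t_a=1\}\subset\T.
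\]
For very general $d\in\Delta$, the image of $d$ and the group $G$ together generate a dense subgroup of $H$.

For a plane partition $\lambda$ in the other three coordinates, let $\lambda^M$ be the cylinder of height $M$ over $\lambda$ along the $a$-th axis. If $Z_\lambda|_{G_a}=\alpha$, then $\lambda^M$ has class $k\Ind_{G_a}^G\alpha$.

We use the following facts from \cite[Lem.~4.1]{BF} and \cite[\S4]{MNOP}. The $\T_a$-invariant ideals of finite colength on $\C^3$ are the monomial ideals $I_\lambda$. Neither the tangent space $\Hom(I_\lambda,\mathscr O/I_\lambda)$ nor the virtual tangent space has a $\T_a$-fixed term.

\begin{prp}\label{prp-deform}
Let $R$ be null and $\ell\ge1$, and specialize $y^{1/2}=t_a^{\ell M/2}$.
\begin{enumerate}
\item $\sZ_R(\Psi)$ is regular along $\Delta$. It vanishes along $\Delta$ if a very general $d\in\Delta$ has trace zero on the fibre of $\Psi$ at every $H$-invariant subscheme disjoint from $\{x_a=0\}$.
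\item If $\ell=1$, then $\sZ_R|_\Delta$ is the sum of $(-1)^{\mu_\pi}[\su_\pi]|_\Delta$ over the cylinders $\pi=\lambda^M$ of class $R$.
\end{enumerate}
\end{prp}
\begin{proof}
Put $f_c(x)=\prod_{j=1}^\ell(x^M-jc)$ and fix a very general $d\in\Delta$. Then $f_c(B_a)\iota$ is a $d$-invariant section of $\cY$. Let $\cK_c$ be the tensor product of $\cK$ with the Koszul complex of this section. For $c=0$ it is $\widehat\T$-equivariant, and the contributions of $\cK_0\otimes\Psi$ add up to the specialization of $\sZ_R(\Psi)$.

The $d$-fixed part $C$ of the support of the family consists of the pairs $(\Gamma,c)$, where $\Gamma\subset\{f_c(x_a)=0\}$ is an $H$-invariant subscheme of class $R$. The points of $\Gamma$ are fixed by $\T_a$, so they lie on the $a$-th axis, at roots of the monic polynomial $f_c$. As the Hilbert-Chow map is proper, $C$ is proper over $\mathbb A^1$. By Lemma \ref{lem-Lef}, the specialization of $\sZ_R(\Psi)$ is regular at $d$, with value $L_{C_1}(d,\cK_1\otimes\Psi)$.

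For $c\ne0$, the roots of $f_c$ are simple and non-zero. They form $\ell$ orbits of $H$, with stabilizer $\T_a$. So the points of $C_c$ are given by $\ell$-tuples of plane partitions. In particular $C_1$ is a finite set of subschemes disjoint from $\{x_a=0\}$. This proves (1).

Let $\ell=1$, and give $C$ the structure of the fixed scheme of the relative Hilbert scheme of $\{x_a^M=c\}$. Each cylinder of class $R$ extends to a section $c\mapsto(I_\lambda,x_a^M-c)$ of $C\to\mathbb A^1$. Along it, the relative tangent space is contained in
\[
\Hom(I_\lambda,\mathscr O/I_\lambda)^{\T_a}\otimes\C[x_a]/(x_a^M-c)=0.
\]
So $C\to\mathbb A^1$ is unramified along the section, whose image is therefore open and closed. The rest of $C$ has empty fibre over $c=1$. By Lemma \ref{lem-Lef}(2) it contributes zero over $c=0$. Now apply Lemma \ref{lem-Lef}(1) to each point $\lambda^M$ of $C_0$.
\end{proof}

For a representation $\alpha$ of $G_a$, put
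\[
\nu(\alpha)=\rk\Big(\Big(\sum_{b\ne a}t_b^{-1}-1\Big)\alpha\ov\alpha\Big)^{G_a}.
\]
Since $\sum_{b\neq a}t_b^{-1}$ is self-dual on $G_a$, this quadratic form has a symmetric matrix. Its diagonal entries are $\dim(\C^3)^{G_a}-1$. Hence $\nu(\alpha)$ is even if $G_a$ is cyclic, and $\nu(\alpha)\equiv\dim\alpha\pmod 2$ if $G_a$ is the Klein group.

\begin{lem}\label{lem-cylinder}
Let $\pi=\lambda^M$, $\alpha=Z_\lambda|_{G_a}$ and $\nu=\nu(\alpha)$. For $y^{1/2}=t_a^{M/2}$,
\[
(-1)^{\mu_\pi}[\su_\pi]\big|_\Delta=(-1)^{M\nu}\epsilon^{k(\alpha_0+\nu)}.
\]
\end{lem}
\begin{proof}
First let $a=4$. Put
\[
S=1+t_4+\dots+t_4^{M-1},\qquad\Sigma=S\ov S-S,\qquad B=(t_1^{-1}+t_2^{-1}+t_3^{-1}-1)Z_\lambda\ov{Z_\lambda}.
\]
Then $Z_\pi=SZ_\lambda$, $\ y\ov S=t_4S$, $\ \ov\Sigma=t_4\Sigma$ and $-\ov{P_{123}}Z_\lambda\ov{Z_\lambda}=B-t_4\ov B$. For any $A$ we have $\rk(SA)^G=k\rk A^{G_4}$. Dualizing the term $y^{-1}Z_\pi^G$ of $\su_\pi$ gives
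\begin{equation}\label{eqn-cyl}
[\su_\pi]=(-1)^{k\alpha_0}\,\big[\ov{(\Sigma B)^G}-(\Sigma B)^G\big]\,\big[-(SV)^G\big],
\end{equation}
where $V=Z_\lambda+B-t_4\ov{(Z_\lambda+B)}$ is the virtual tangent space of the $3$-fold at $\lambda$.

Let $U_0\in\Z[t_4^{\pm1}]$ be the $\T_4$-fixed part of $Z_\lambda+B$ and let $U$ be the remaining part. As $V$ has no $\T_4$-fixed term, $U_0=t_4\ov{U_0}$. So $U_0=U_1+t_4\ov{U_1}$ for some $U_1$. It follows that
\[
V=U-t_4\ov U,\qquad\rk U^{G_4}\equiv\alpha_0+\nu\pmod2,
\]
and that $\Sigma U_0=\Sigma U_1+\ov{\Sigma U_1}$ has even constant term. For $i\ge0$, the coefficient of $t_4^i$ in $\Sigma$ is $\max(M-1-i,0)$. Therefore
\[
\rk(\Sigma B)^{\mathrm{fix}}\equiv\rk(\Sigma Z_\lambda)^{\mathrm{fix}}=\sum_{(i,i,i)\in\lambda}\max(M-1-i,0)=\mu_\pi\pmod2.
\]
Since $\rk(\Sigma B)^G=k(M-1)\nu$, the first bracket in \eqref{eqn-cyl} is $(-1)^{k(M-1)\nu+\mu_\pi}$.

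Next, $(SV)^G=A-t_4^M\ov A$ with $A=(SU)^G$. No weight $x$ of $A$ is constant on $\Delta$, and $[t_4^Mx^{-1}]/[x]=-\epsilon$ there. So the second bracket restricts to $(-\epsilon)^{k(\alpha_0+\nu)}$. Multiplying the three factors and using $kM\equiv M\pmod2$ gives the claim.

Now let $\{a,b,c\}=\{1,2,3\}$. Define $\su_\pi^a$ and $\mu_\pi^a$ with the $a$-th axis in the role of the fourth. The computation above applies to $(-1)^{\mu_\pi^a}[\su_\pi^a]$. We have
\[
\su_\pi^a-\su_\pi=X-\ov X,\qquad X=(t_a^{-1}\ov{P_{bc}}Z_\pi\ov{Z_\pi})^G.
\]
For trivial $G$ the rank of $X$ is zero, so Theorem \ref{thm-known}(3) says that $\rk X^{\mathrm{fix}}\equiv\mu_\pi+\mu_\pi^a\pmod 2$. This congruence does not involve $G$. It remains to see that
\[
\rk X=k^2r_a\rk(\ov{P_{bc}}\,\alpha\ov\alpha)^{G_a}
\]
is even. If $G_a$ is cyclic, then $P_{bc}$ restricts to $0$ or to $2-t_b-t_b^{-1}$, and the last factor is even. Otherwise $G=\Z_2^3$ and $r_a=2$.
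\end{proof}

In our notation, Young's formulas for the cyclic groups and the Klein group read as follows.

\begin{thm}[{\cite{Young}}]\label{thm-Young}
Writing $\alpha(\lambda)=Z_\lambda|_{G_a}$, one has
\[
\sum_\lambda(-1)^{\nu(\alpha(\lambda))}q^{\alpha(\lambda)}=\prod_{\alpha\ne0}(1-q^\alpha)^{-n(\alpha)\alpha_0}.
\]
\end{thm}

\begin{prp}\label{prp-poles}
Put $F_R^\circ=\varsigma(R)\sum_{j\mid R}\frac1j\Omega_{R/j}(t^j)$. Then $F_R-F_R^\circ$ is a Laurent polynomial on $\widehat\T$.
\end{prp}
\begin{proof}
Choose $\eta$ with $R_\eta>0$. Twisting both the class and the framing by $\eta^{-1}$ changes neither $F_R$ nor $F_R^\circ$. So we may assume $R_0>0$. The function $[t_a^{MR_0}]$ then has a simple zero along $\Delta$. It suffices to show that $F_R[t_a^{MR_0}]$ and $F^\circ_R[t_a^{MR_0}]$ are regular along $\Delta$ and agree there.

By Propositions \ref{prp-framing} and \ref{prp-deform} and Lemma \ref{lem-cylinder}, the first function restricts to the coefficient of $q^R$ in
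\[
\log\sum_\lambda(-1)^{M\nu}\epsilon^{k(\alpha_0+\nu)}q^{k\Ind\alpha},\qquad\alpha=\alpha(\lambda),\quad\nu=\nu(\alpha).
\]
The parity of $\nu$ is additive in $\alpha$. So by Theorem \ref{thm-Young} this coefficient is
\begin{equation}\label{eqn-res1}
\epsilon^{R_0}\sum_{(l,\alpha):\,kl\Ind\alpha=R}\frac{n(\alpha)\alpha_0}l\,\big((-1)^{M+1}\epsilon^k\big)^{l\nu(\alpha)}.
\end{equation}

The terms of $F_R^\circ$ with a pole along $\Delta$ come from the $a$-th axis and have $j=kl$. When $n(\alpha)\ne0$, it is negative exactly when $\nu(\alpha)$ is odd. Put $t_a^{M/2}=\epsilon e^{u/2}$. As $u\to0$,
\[
[t_a^{MR_0}]\sim\epsilon^{R_0}R_0u,\qquad\omega_+(t_a^{Ml})\sim\frac1{lu},\qquad\omega_-(t_a^{Ml})\sim\frac{\epsilon^l}{lu}.
\]
Since $R_0=kl\alpha_0$, the second function restricts to
\begin{equation}\label{eqn-res2}
\epsilon^{R_0}\sum_{(l,\alpha):\,kl\Ind\alpha=R}\frac{n(\alpha)\alpha_0}l\,\varsigma(\Ind\alpha)^{kl}\epsilon^{l\nu(\alpha)}.
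\end{equation}
For each of our groups $\varsigma(\Ind\alpha)=(-1)^{(r_a+1)\nu(\alpha)}$. If $k$ is even, then $\epsilon=(t_a^{r_a})^{k/2}=-1$. So $\epsilon^{k+1}=(-1)^{k+1}$ for all $k$. Hence \eqref{eqn-res1} and \eqref{eqn-res2} agree term by term.
\end{proof}

\subsection{The product formula}\label{sec-final}

\begin{thm}\label{thm-K}
We have $F_R=F_R^\circ$ for every null class $R\ne0$. Hence Theorem \ref{thm-A} holds.
\end{thm}
\begin{proof}
As before assume $R_0>0$. Then $F_R[y^{R_0}]$ is a polynomial without constant term in the $\sZ_{R'}$ with $R'\ne0$ null. So $F_R$ satisfies the conclusions of Lemma \ref{lem-growth}.

Let $G$ be of type (S). Then $G_1=G_2$ and $G_3=G_4$ are cyclic, and the terms of \eqref{eqn-Omega} pair up through
\[
\omega_+(x)+\omega_+(x')=\frac{[xx']}{[x][x']}.
\]
So $F_R^\circ$ also tends to zero at both ends of a generic orbit of $(1,-1,1,-1)$. By Proposition \ref{prp-poles}, $F_R-F_R^\circ$ is a Laurent polynomial with this property, and hence it is zero.

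Let $G$ be of type (O). The functions $\omega_\pm$ are bounded at $0$ and $\infty$. So $F_R-F_R^\circ$ is bounded along all permutations of $(1,-1,0,0)$. These generate $\T$, so the difference is constant. By Lemma \ref{lem-null}, $\rk\su_\pi=0$ for null classes. Hence $[\su_\pi]$ is invariant under $(t,y)\mapsto(t^{-1},y^{-1})$, and $F_R(t^{-1})=-F_R(t)$. The same holds for $F_R^\circ$, so the constant is zero.

As $\varsigma$ is multiplicative, Theorem \ref{thm-A} follows from Proposition \ref{prp-framing}.
\end{proof}

Put $t_a=e^{\varepsilon s_a}$ and $y=e^{\varepsilon m}$. With the signs of \cite{Liu25}, the cohomological series on null classes is
\[
\DT_G(m,q):=\lim_{\varepsilon\to0}\sum_{R\ \mathrm{null}}(-1)^{R_0}\varsigma(R)\,\sZ_R\,q^R.
\]
Let $M(x,Q)=\prod_{n\ge1}(1-xQ^n)^{-n}$ and $\widetilde M(x,Q)=M(x,Q)M(x^{-1},Q)$.

\begin{coro}\label{coro-coh}
For every hard Lefschetz group $G\subset\T$,
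\[
\DT_G(m,q)=\prod_{a=1}^4\prod_{\alpha\ne0}\Big(1-(-1)^{\alpha_0}q^{\Ind_{G_a}^G\alpha}\Big)^{-\frac{m}{r_as_a}n(\alpha)\alpha_0}.
\]
For $[\C^2/\Z_r]\times[\C^2/\Z_{r'}]$, put $u_i=\prod_jq_{ij}$, $v_j=\prod_iq_{ij}$ and $Q=\prod_{i,j}q_{ij}$. Then the series is
\begin{align*}
&\Big(M(1,-Q)^r\prod_{0<i\le j<r}\widetilde M(u_i\cdots u_j,-Q)\Big)^{\frac{m(s_3+s_4)}{r's_3s_4}}\\
&\qquad\cdot\Big(M(1,-Q)^{r'}\prod_{0<i\le j<r'}\widetilde M(v_i\cdots v_j,-Q)\Big)^{\frac{m(s_1+s_2)}{rs_1s_2}}.
\end{align*}
\end{coro}
\begin{proof}
In Theorem \ref{thm-A}, the product $\omega_\pm(t_a^{jr_a})[y^{j\alpha_0}]$ tends to $m\alpha_0/(r_as_a)$ for every $j$.
\end{proof}

\begin{nota}\label{nota-sharp}
Let $G=\Z_3$ act with weights $(1,1,1,0)$, and let $\rho=t_1|_G$. All classes are null, but $G$ is not hard Lefschetz. Consider the coefficient of $q^{R}$, for $R=1+\rho$, in the logarithm of the rank one series. For the trivial framing it is
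\[
-\frac{[y]}{[t_4]}\sum_{a=1}^3\prod_{\substack{b\le3\\b\ne a}}\frac{[t_4t_b/t_a]}{[t_a/t_b]}=-\frac{[y][t_4^3]}{[t_4]^2}.
\]
For the framing $\rho$ it is zero, since no solid partition has class $1$ or $1+\rho$. In both cases $y^R=y$. So no choice of functions $\Omega_R$ makes Theorem \ref{thm-A} true for this group.
\end{nota}

\section{Elliptic $\DT_4$-invariants of $[\C^4/G]$}

In this section $G$ is of type (S) and $R\ne0$ is null. Here nullity means that $(1-t_1)(1-t_3)R=0$ in $\Rep(G)$. Put
\[
b'=(1-t_3)R,\qquad b''=(1-t_1)R,\qquad h_\pi=(\ov{P_{123}}Z_\pi\ov{Z_\pi})^G,\qquad D'_\pi=(1-t_2^{-1})(1-t_4^{-1})Z_\pi.
\]
By Theorem \ref{thm-known}(1), the order of vanishing of $\vt(\su_\pi)$ at $y=1$ is the number of boxes $(i,i,i,i)$ in $\pi$. Hence
\begin{equation}\label{eqn-E}
\sE_R=-\sum_{\substack{Z_\pi|_G=R\\(1,1,1,1)\notin\pi}}(-1)^{\mu_\pi}\,\vt(h_\pi-1)\,\Xi_\pi.
\end{equation}
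Let $\sE_R^\circ$ be the right hand side of the formula in Theorem \ref{thm-B}.

\subsection{Transformation laws}
Write $t_a=e^{2\pi is_a}$, $\xi=e^{2\pi i\upsilon}$ and $p=e^{2\pi i\tau}$. Let $\sI(s)=\sI(s,s)$ be a quadratic form on the Lie algebra of $\T$. We say that a meromorphic function $f(s,\upsilon,\tau)$ has \emph{weight one and index $\sI$} if
\begin{align*}
f(s+\sigma\tau+\sigma',\upsilon,\tau)&=e^{-\pi i(\sI(\sigma)\tau+2\sI(\sigma,s))}f(s,\upsilon,\tau),\\
f\Big(\frac s{c\tau+d},\frac\upsilon{c\tau+d},\frac{a\tau+b}{c\tau+d}\Big)&=(c\tau+d)\,e^{\pi ic\,\sI(s)/(c\tau+d)}f(s,\upsilon,\tau)
\end{align*}
for all cocharacters $\sigma,\sigma'$ of $\widehat\T$ and all $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$. We give $\Rep(G)$ its standard inner product.

\begin{lem}\label{lem-index}
Both $\sE_R$ and $\sE^\circ_R$ have weight one and index
\[
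\sI_R(s)=\|b'\|^2s_1(s_1+s_2)+\|b''\|^2s_3(s_3+s_4).
\]
\end{lem}
\begin{proof}
The function $\vt(e^{2\pi iz})$ has weight $-1$ and index $z^2$. As $\rk h_\pi=0$, each term of \eqref{eqn-E} has weight one.

For a virtual character $A$, let $\mathsf c(A)=\sum_\rho c_1(A_\rho)\rho$, where $c_1$ is the sum of the weights, viewed as a linear form in $s$. We have
\[
h_\pi+\ov{h_\pi}=\sum_\rho(D_\pi)_\rho\,\ov{(D'_\pi)_\rho},
\]
and all factors on the right have rank zero. Comparing second order Taylor terms shows that the sum of the squared weights of $h_\pi$ is $-\langle\mathsf c(D_\pi),\mathsf c(D'_\pi)\rangle$. Since $c_1(D_\pi)=0$, the factor $\Xi_\pi$ has index $\langle\mathsf c(D_\pi),\mathsf c(D_\pi)\rangle$, with no term involving $\upsilon$.

Put $e=(1-t_1)(1-t_3)\mathsf c(Z_\pi)$. Using $t_1b'=b'$ and $t_3b''=b''$, the Leibniz rule gives
\begin{equation}\label{eqn-cD}
\mathsf c(D_\pi)=e-s_1b'-s_3b'',\qquad\mathsf c(D'_\pi)=e+s_2b'+s_4b''.
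\end{equation}
The same two identities show that $e,b',b''$ are mutually orthogonal. So the total index is $\langle\mathsf c(D_\pi),\mathsf c(D_\pi)-\mathsf c(D'_\pi)\rangle=\sI_R$.

We turn to $\sE^\circ_R$. If $R=n\delta$, then $\sI_R=0$. The function $\psi(e^{2\pi iz})$ obeys the laws of weight one and index zero up to error terms that are linear in the period or in $z$. These cancel because $\sum_a|G_a|r_as_a=0$. If $R$ is $j$ times a class induced from a real root of $G_3$, then $b'=0$. The non-zero entries of $b''$ are $j$ and $-j$, each occurring $r_3$ times. So $\sI_R=2j^2r_3s_3(s_3+s_4)$, which is the index of both terms of $\Omega^{\mathrm{ell}}_{R/j}(t^j)$. Real roots of $G_1$ are treated in the same way.
\end{proof}

\subsection{Pole analysis}

\begin{prp}\label{prp-ellpoles}
Every coefficient of the $p$-expansion of $\sE_R-\sE_R^\circ$ is a Laurent polynomial on $\widehat\T$.
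\end{prp}
\begin{proof}
Since $\rk\su_\pi=0$,
\[
\vt(\su_\pi)\,\Xi_\pi=[\su_\pi]\,\Theta|_\pi,\qquad\Theta:=\Xi\cdot\prod_{n\ge1}\Lambda_{-p^n}(\su+\ov\su).
\]
Here $\Xi$, $D$ and $D'$ are formed from $\cZ$. The square roots in $\Xi$ cancel, because $\det D$ is trivial. So for fixed $\xi\neq1$ the $p$-coefficients of $\Theta$ are equivariant K-theory classes on $\cN$. By Proposition \ref{prp-model}, the coefficients of $\sE_R$ have poles only along the divisors $\Delta$ of \S\ref{sec-poles}. Fix one, with axis $a$.

At an $H$-invariant subscheme disjoint from $\{x_a=0\}$, multiplication by $x_a$ is invertible. So $(1-t_a)\cZ=0$ there, as a representation of $H$. For $y=t_a^{\ell M}$ this gives $\su+\ov\su=(P\cZ\ov\cZ)^G=0$ on $H$. If $a\in\{1,3\}$, then also $D=0$. If $a\in\{2,4\}$, then $D'=0$, and $\det D_\rho=(t_1t_2)^{b''_\rho-b'_\rho}\det D'_\rho$ as in \eqref{eqn-cD}. Hence $\Theta$ has the same character $\Theta_a$ at all such subschemes, namely
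\[
\Theta_1=\Theta_3=1,\qquad\Theta_2=\Theta_4=\prod_\rho\frac{\vt\big(\xi(t_1t_2)^{b''_\rho-b'_\rho}\big)}{\vt(\xi)}.
\]

Let $\Psi$ be a $p$-coefficient of $\Theta-\Theta_a$. Put $t_a=t_a|_\Delta\cdot e^u$ and $y=e^m$, and expand
\[
\sZ_R(\Psi)=\sum_{i\ge0,\ j\ge-J}\gamma_{ij}\,m^iu^j,
\]
with $\gamma_{ij}$ rational on $\Delta$. By Proposition \ref{prp-deform}(1), setting $m=\ell Mu$ leaves only positive powers of $u$, for every even $\ell>0$. Thus for each $n\le0$ the polynomial $\sum_{i+j=n}\gamma_{ij}(\ell M)^i$ in $\ell$ has infinitely many zeros. So $\gamma_{ij}=0$ whenever $i+j\le0$, and the coefficient of $m$ is regular along $\Delta$. By Proposition \ref{prp-framing}, $y\partial_y\sZ_R|_{y=1}=R_0F_R$. We conclude that $\sE_R-\Theta_aR_0F_R$ is regular along $\Delta$, coefficient by coefficient.

On the other side, the $p$-coefficients of
\[
\psi(x)-\omega_+(x)\qquad\text{and}\qquad\Phi(x,x')-\omega_+(x)-\omega_+(x')
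\]
are Laurent polynomials. In Theorem \ref{thm-B}(2), the coefficient of the second $\Phi$ equals $1$ at $\kappa=1$, so the two poles at $\kappa=1$ cancel. After $t\mapsto t^j$ this coefficient is $\Theta_2=\Theta_4$. Hence $\sE^\circ_R$ has poles only along the divisors $\Delta$, and $\sE^\circ_R-\Theta_aR_0F^\circ_R$ is regular along each of them. Theorem \ref{thm-K} finishes the proof.
\end{proof}

\subsection{The elliptic formula}

\begin{thm}\label{thm-ell}
We have $\sE_R=\sE_R^\circ$, that is, Theorem \ref{thm-B} holds.
\end{thm}
\begin{proof}
Put $f=\sE_R-\sE^\circ_R$. Apart from $\upsilon\in\Z+\Z\tau$, its poles lie on hypersurfaces $w(s)=n_1+n_2\tau$. Here $n_1,n_2\in\Z$, and $w$ ranges over finitely many non-zero weights.

First let $n_2=0$. Multiply $f$ by a large power of $\prod_w[t^w]$. The product is holomorphic in $(s,\upsilon,p)$ for $s$ near the real subspace, $\upsilon$ near $1/2$ and $p$ near $0$. By Proposition \ref{prp-ellpoles}, each of its $p$-coefficients is divisible by that power. So $f$ is holomorphic in this region. The irreducible hypersurface $w(s)=n_1$ meets the region, so it is not a pole.

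In general, write $n_1+n_2\tau=n(c\tau+d)$ with $c,d$ coprime. A modular transformation with bottom row $(c,d)$ takes the hypersurface to $w(s)=n$. By Lemma \ref{lem-index} it is not a pole either. Hence $f$ is entire in $s$ for fixed $\tau$ and $\upsilon\notin\Z+\Z\tau$.

Suppose $R$ is not a multiple of $\delta$. Then $b'$ and $b''$ are not both zero, since $t_1$ and $t_3$ generate the character group of $G$. For $\sigma=(-2,4,2,-4)$,
\[
\sI_R(\sigma)=-4\big(\|b'\|^2+\|b''\|^2\big)<0.
\]
If the entire function $z\mapsto f(s+z\sigma)$ were non-zero, the argument principle would give it $\sI_R(\sigma)$ zeros in a period parallelogram. So $f=0$.

Suppose $R=n\delta$. Then $\sI_R=0$, so $f$ is constant in $s$. We evaluate it on the subtorus $\T_0=\{t_1t_2=1\}$, following the divisibility argument of \cite[\S5.4]{Liu25}. There $\sE^\circ_R=0$, because $\psi(x^{-1})=-\psi(x)$. Also $h_\pi+\ov{h_\pi}=(D_\pi\ov{D_\pi})^G$ on $\T_0$. The restriction of $D_\pi$ is a non-zero Laurent polynomial in $t_1,t_3$ divisible by $(1-t_1)(1-t_3)$, so it has at least four non-zero coefficients. Hence the $\T_0$-fixed part of $h_\pi-1$ has rank at least $\frac42-1=1$. Every term of \eqref{eqn-E} therefore vanishes along $\T_0$, and $f=0$.
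\end{proof}

For the orbifold of \cite{Liu25}, the formula takes a simpler form.

\begin{coro}\label{coro-ell}
Let $G=\Z_r<\SU(2)$ act on $x_1,x_2$. For every $R\ne0$, the derivative at $y=1$ of $\sum_{Z_\pi|_G=R}(-1)^{\mu_\pi}\vt(\su_\pi)$ is
\[
\begin{cases}
\displaystyle\sum_{j\mid n}\frac nj\big(\psi(t_1^{jr})+\psi(t_2^{jr})+r\psi(t_3^j)+r\psi(t_4^j)\big)&\text{if }R=n\delta,\\[3ex]
\displaystyle\alpha_0\,\frac{\vt(t_3^jt_4^j)}{\vt(t_3^j)\vt(t_4^j)}&\text{if }R=j\alpha\text{ for a real root }\alpha,\\[2ex]
0&\text{otherwise.}
\end{cases}
\]
\end{coro}
\begin{proof}
Since $t_3$ is trivial on $G$, we have $\det(D_\pi)_\rho=t_3^{-b''_\rho}$. So $\Xi_\pi$ depends only on $R$, and we may divide Theorem \ref{thm-B} by it. It equals $1$ for $R=n\delta$ and $\vt(\xi t_3^j)\vt(\xi t_3^{-j})/\vt(\xi)^2$ for $R=j\alpha$. In the second case apply the Weierstrass identity
\[
\vt(\xi x)\vt(\xi/x)\vt(\kappa)^2-\vt(\xi\kappa)\vt(\xi/\kappa)\vt(x)^2=\vt(\kappa x)\vt(\kappa/x)\vt(\xi)^2
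\]
with $x=t_3^j$ and $\kappa=t_3^jt_4^j$.
\end{proof}

\end{document}
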